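\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\title{On What Records Cannot Settle in Quantum Physics. A Sequel to Vassallo and Esfeld's Reply to Crull.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{VE} argue that decoherence explains nothing about the classical world until some interpretation is supplied. We show that decoherence remains insufficient even when one grants a division of the world into spatial sites, the Born rule, and the strictest current criterion of objective records. Finitely many observables can be recorded, to any accuracy, on a prescribed family of overlapping regions if and only if those recorded on disjoint regions commute. The copies can moreover be made to agree exactly and, for regions in general position, to form exact spectrum broadcast structures. Hence any finite list of bases can be objective in one and the same state, and ascribing definite values to all objective records is inconsistent. We also determine exactly which arrangements of records guarantee a common decomposition into branches.
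\end{abstract}

In their reply to \citet{Crull15}, Antonio Vassallo and Michael Esfeld dispute that decoherence, taken by itself, accounts for (a) the basis in which Schr\"odinger's cat is found, (b) the absence of observed interference, and (c) the cat's being found alive or dead. They note that the purported explanation already assumes that there are a cat and an environment, and that the latter really carries records of the former. The ensuing exchange \citep{OS,FL,Crull17} invites an obvious rejoinder. Such assumptions look cheap, and once they are granted, the theory of redundant records \citep{Zurek} seems to do the rest. Our aim is to close this way out. We shall grant the assumptions, and more besides, and prove that what follows from them falls far short of (a)--(c).

The whole matter turns on the word ``record'', so let us fix its meaning in a way that is generous to the friend of decoherence. Let $\mathcal H$ be a finite-dimensional Hilbert space, and let $A_1,\dots,A_m$ be observables on it. We write their spectral projections as $P^i_a$, with $a\in\mathbb Z_q$ for a common $q\geq2$, allowing some of them to vanish. We also put $\omega=e^{2\pi\mathrm i/q}$ and $g_i=\sum_a\omega^aP^i_a$.

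A \emph{layout} is a finite set of sites together with a finite family of non-empty sets of sites, called \emph{regions}. Each region $v$ bears a label $i(v)$ naming the observable that it is meant to record, and every label occurs. The layout is in \emph{general position} if every region has a site lying in no other region, any two regions that meet share a site lying in no third, and some site lies in no region.

An \emph{encoding} consists of a finite-dimensional Hilbert space for each site, an isometry $V$ from $\mathcal H$ into their tensor product, and a projective measurement $\{Q^v_a\}_a$ on each region $v$. The sites comprise both the cat and its surroundings, and $V$ is the effect of their unitary interaction when the surroundings start in a fixed ready state. We consider three demands, all norms being operator norms unless otherwise indicated.

\begin{itemize}
\item[(R1)] \emph{Accuracy $\varepsilon$.} $\|Q^v_aV-VP^{i(v)}_a\|\leq\varepsilon$ for all $v$ and $a$.
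\item[(R2)] \emph{Agreement.} $Q^v_aV=Q^{u}_aV$ whenever $i(v)=i(u)$.
\item[(R3)] \emph{Broadcasting.} For each region $v$ and each value $a$ that can occur there, there is a state $\tau^v_a$ of that region, supported in the range of $Q^v_a$, with the following property. For every initial state $\rho$ and every family $C$ of pairwise disjoint regions, the reduced state of $V\rho V^\dagger$ on their union is
\[
\sum_{(a_v)_{v\in C}}\tr\Big(V\rho V^\dagger\prod_{v\in C}Q^v_{a_v}\Big)\bigotimes_{v\in C}\tau^v_{a_v}.
\]
\end{itemize}

If the regions in $C$ all record $A_i$, these demands say that their joint state is $\sum_ap(a)\bigotimes_v\tau^v_a$, with $p(a)$ within $\varepsilon$ of the Born probability $\tr(\rho P^i_a)$. This is the spectrum broadcast structure of \citet{HKH}, with mixed conditional states allowed in every factor. No coherence between the values survives in it. Separate observers can read the value without disturbing this state, they all agree, and their fragments are otherwise uncorrelated.

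How much do such records constrain the observables that have them? When a single division into fragments is fixed beforehand, they constrain them a great deal \citep{BPH,Gu}. Without one, they are known not to guarantee uniqueness. \citet{Riedel} observed that the Shor code records one Pauli observable on its rows and another on its columns, and \citet{Fu} gave a further example. These authors, like \citet{OPZ} and \citet{Ollivier}, supply sufficient conditions that exclude the phenomenon. Recently, \citet{GCC} have recast redundant records as the local recoverability of logical algebras and developed this view for stabilizer codes. As far as we know, none of this work determines which families of observables can be recorded on a given layout. The answer is that there is only one obstruction.

\begin{theorem}\label{main}
For any layout and any observables $A_1,\dots,A_m$, the following are equivalent.
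\begin{enumerate}
\item $A_{i(v)}$ and $A_{i(u)}$ commute whenever the regions $v$ and $u$ are disjoint.
\item For every $\varepsilon>0$ there is an encoding satisfying \textup{(R1)}.
\item For every $\varepsilon>0$ there is an encoding satisfying \textup{(R1)} and \textup{(R2)}, and also \textup{(R3)} if the layout is in general position.
\end{enumerate}
If these conditions hold and $g_1,\dots,g_m$ generate a finite group, one can take $\varepsilon=0$ in 3.
\end{theorem}

Note that $\varepsilon$ enters only into (R1): agreement and broadcasting are exact.\footnote{Two regions may consist of the same sites, so the equivalence of 1 and 2 also covers whole algebras of observables. Special cases of that equivalence are known. Pairwise disjoint regions give the finite-dimensional equivalence of commutation and tensor product structure \citep{SW}. Pairwise intersecting regions, each recovering everything, give quantum secret sharing \citep{Gottesman}. Two completely crossing families can be handled by instantaneous non-local measurement and computation \citep{Vaidman,BK}. What we add is an arbitrary pattern of overlaps, together with (R2) and (R3).} Plainly 3 implies 2. To see that 2 implies 1, take disjoint regions, with projections $Q,Q'$ recording $P,P'$. By (R1), $QQ'V$ is within $2\varepsilon$ of $VPP'$, and $Q'QV$ is within $2\varepsilon$ of $VP'P$. Since $QQ'=Q'Q$, we get $\|[P,P']\|\leq4\varepsilon$ for every $\varepsilon>0$.

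The substance lies in the passage from 1 to 3. The idea is to store the cat relative to a reference frame that is itself in superposition, and to spread the description of the frame over the sites so that each region can turn it in its own way.\footnote{For relational encodings of this general kind, see \citet{BRS}. The task of distributing partially commuting operations over local registers is the one solved for classical automata by \citet{Zielonka}. We cannot use his theorem, because our operations must be reversible and must preserve a superposition.}

Consider a finite graph with an ordered vertex set $I$, and write $N(v)$ for the set of neighbours of $v$. Suppose given unitaries $\gamma_v$ on a finite-dimensional space, commuting whenever their vertices are not adjacent. Let $\hat\gamma_v$ be the tuple, indexed by the subsets $S\subseteq I$, whose entry at $S$ is $\gamma_v$ if $v\in S$ and $1$ otherwise. Let $\mathcal G$ be the closure of the group that these tuples generate under entrywise multiplication. For $w=(w_S)_S\in\mathcal G$ we have $w_\emptyset=1$, and $w_S$ commutes with $\gamma_v$ whenever $S\cap N(v)=\emptyset$. For $v\notin T\subseteq I$, define the \emph{increment}
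\[
r_{T,v}(w)=w_T^{-1}\,w_{T\cup\{v\}},
\]
and call $v$ its \emph{owner}. Every $w_S$ is a product of increments.

Given the pair $(T,v)$, list the elements of $T\cap N(v)$ in order as $z_1,\dots,z_k$, and put $T_0=T\setminus N(v)$ and $T_j=T_0\cup\{z_1,\dots,z_j\}$. Then
\begin{equation}\label{chain}
M_{T,v}:=r_{T_0,z_1}\,r_{T_1,z_2}\cdots r_{T_{k-1},z_k}=w_{T_0}^{-1}w_T ,
\end{equation}
an empty product being $1$. As $w_{T_0}$ commutes with $\gamma_v$, we have $w_T^{-1}\gamma_vw_T=M_{T,v}^{-1}\gamma_vM_{T,v}$. Therefore
\begin{equation}\label{move}
r_{T,v}(\hat\gamma_vw)=M_{T,v}^{-1}\,\gamma_v\,M_{T,v}\;r_{T,v}(w),
\qquad
r_{T,z}(\hat\gamma_vw)=r_{T,z}(w)\quad(z\neq v).
\end{equation}
So multiplication by $\hat\gamma_v$ changes only the increments owned by $v$. To carry out the change it suffices to read increments owned by neighbours of $v$, and each increment that is read has a strictly smaller set $T$ than the one being changed.

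We use this observation twice. The first use replaces arbitrary unitaries by permutations.\footnote{Approximation of unitary representations by ones with finite image was established for free groups by \citet{LS}, and for right-angled Artin groups with chordal commutation graph by \citet{FFW}. Lemma \ref{finite} starts from a finite-dimensional representation, but allows any graph.}

\begin{lemma}\label{finite}
Let $g_1,\dots,g_m$ be unitaries on $\mathcal H$ with $g_v^q=1$, which commute whenever their indices are not adjacent in a given graph on $I=\{1,\dots,m\}$. For every $\theta>0$ there are a finite-dimensional space $\mathcal K$, an isometry $J:\mathcal H\to\mathcal K$, and permutation matrices $h_v$ on $\mathcal K$ such that $h_v^q=1$, the $h_v$ commute whenever their indices are not adjacent, and $\|h_vJ-Jg_v\|\leq\theta$.
\end{lemma}

\begin{proof}
Take $\gamma_v=g_v$ above, and fix $\eta>0$. Let $Y$ be a product of copies of the unitary group $U(\mathcal H)$, with normalized Haar measure. It has one coordinate $y_{T,v,u}$ for each $v\notin T$ and each $u\in N(v)\cup\{v\}$, to be thought of as $u$'s copy of $r_{T,v}$. Imitating \eqref{chain}, put
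\[
\widetilde M_{T,v}(y)=y_{T_0,z_1,v}\cdots y_{T_{k-1},z_k,v}.
\]
Let $F_v:Y\to Y$ multiply every coordinate $y_{T,v,u}$ on the left by $\widetilde M_{T,v}^{-1}g_v\widetilde M_{T,v}$, and leave the other coordinates fixed. The coordinates that it reads are not among those that it changes, so $F_v$ is a measure-preserving bijection. It involves only coordinates $y_{T,z,u}$ with $v\in\{z,u\}$. Hence distinct non-adjacent vertices involve disjoint sets of coordinates.

Next we construct an almost invariant probability density. Take $0<\delta_0\leq\dots\leq\delta_{m-1}\leq\eta/m$. For $w\in\mathcal G$, let $p_w$ be the density of the random point
\[
y_{T,v,u}=r_{T,v}(w)\,\xi_{T,v,u},
\]
where the $\xi_{T,v,u}$ are independent and uniform on the balls $\|\xi-1\|<\delta_{|T|}$. We claim that the radii can be chosen so that
\begin{equation}\label{tv}
\|p_w\circ F_v^{-1}-p_{\hat\gamma_vw}\|_{L^1}\leq\eta\qquad\text{for all $w$ and $v$.}
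\end{equation}
By \eqref{move}, the coordinates not owned by $v$ have the same law under the two densities. Condition on them. The remaining coordinates are then independent in both laws. A typical one is distributed as $\tilde s\,r\,\xi$ in the first law and as $s\,r\,\xi$ in the second, where $r=r_{T,v}(w)$, $\tilde s=\widetilde M_{T,v}^{-1}g_v\widetilde M_{T,v}$ and $s=M_{T,v}^{-1}g_vM_{T,v}$. If $T=\emptyset$ then $\tilde s=s$, and otherwise
\begin{equation}\label{close}
\|\tilde s-s\|\leq2m\,\delta_{|T|-1}\leq2\eta .
\end{equation}
The $L^1$ distance between the two laws of this coordinate equals that between the laws of $\xi$ and of $(sr)^{-1}\tilde sr\,\xi$, and $\|(sr)^{-1}\tilde sr-1\|=\|\tilde s-s\|$. Translation is continuous in $L^1$. So, once $\delta_{|T|}$ is fixed, this distance is as small as we please for small enough $\delta_{|T|-1}$, uniformly in $w$ and in the conditioning. Choose the radii in the order $\delta_{m-1},\dots,\delta_0$, making each such distance at most $\eta$ divided by the number of coordinates. Summing over the coordinates gives \eqref{tv}.

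Let $p$ be the average of $p_w$ over the Haar measure of $\mathcal G$. That measure is invariant, so \eqref{tv} gives $\|p\circ F_v^{-1}-p\|_{L^1}\leq\eta$. Now put
\[
f(y)=y_{\emptyset,1,1}\;y_{\{1\},2,2}\cdots y_{\{1,\dots,m-1\},m,m}.
\]
With exact increments this product would be $w_I$. Thus $p_w(y)>0$ implies $\|f(y)-w_I\|\leq\eta$ and, by \eqref{move} and \eqref{close}, $\|f(F_vy)-g_vw_I\|\leq3\eta$. Consequently $\|f(F_vy)-g_vf(y)\|\leq4\eta$ wherever $p(y)>0$.

Define an isometry $J_0:\mathcal H\to L^2(Y)\otimes\mathcal H$ and unitaries $K_v$ on the latter space by
\[
(J_0\psi)(y)=\sqrt{p(y)}\,f(y)^{-1}\psi,\qquad K_v\phi=\phi\circ F_v^{-1}.
\]
For a unit vector $\psi$, the value of $K_vJ_0\psi-J_0g_v\psi$ at the point $F_vy$ is
\[
\sqrt{p(y)}\,f(y)^{-1}\psi-\sqrt{p(F_vy)}\,f(F_vy)^{-1}g_v\psi .
\]
Its norm is at most $4\eta\sqrt{p(y)}+|\sqrt{p(y)}-\sqrt{p(F_vy)}|$. Integrating, and using $(\sqrt s-\sqrt t)^2\leq|s-t|$, we obtain $\|K_vJ_0-J_0g_v\|\leq4\eta+\sqrt\eta$.

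To reach finite dimensions, identify each coordinate of $Y$, as a measure space, with the unit interval. The weak approximation theorem \citep{Halmos} states that every measure-preserving bijection of a cube is a limit of permutations of dyadic subcubes, in the sense that the induced unitaries on $L^2$ converge strongly.\footnote{The theorem is usually stated for the interval. The cube is reduced to it by interleaving binary digits.} Apply it to each $F_v$, on the coordinates that $F_v$ involves. Since $J_0$ has finite rank, we get dyadic permutations whose unitaries $\pi_v$ satisfy $\|(\pi_v-K_v)J_0\|\leq\eta$. For non-adjacent vertices they act on disjoint coordinates, and so commute exactly.

Let $\mathcal K_1$ be the space of $\mathcal H$-valued functions constant on the dyadic subcubes of a given rank. For large rank, every $\pi_v$ acts on $\mathcal K_1$ as a permutation matrix, and there is an isometry $J_1:\mathcal H\to\mathcal K_1$ with $\|J_1-J_0\|\leq\eta$. Then
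\[
\|\pi_vJ_1-J_1g_v\|\leq\theta_1:=7\eta+\sqrt\eta .
\]

It remains to restore the order $q$. Put $\mathcal K=\mathcal K_1\otimes(\mathbb C^q)^{\otimes m}$, let $J$ be $J_1$ followed by adjoining the uniform superposition in each new factor, and set
\[
h_v=\sum_{j=0}^{q-2}\pi_v\otimes|j+1\rangle\langle j|_v\;+\;\pi_v^{\,1-q}\otimes|0\rangle\langle q-1|_v .
\]
These are permutation matrices with $h_v^q=1$ and the required commutation relations. Telescoping gives $\|\pi_v^nJ_1-J_1g_v^n\|\leq|n|\theta_1$ for every integer $n$, and $g_v^{1-q}=g_v$. Hence $\|h_vJ-Jg_v\|\leq(q-1)\theta_1$, which is at most $\theta$ for small $\eta$.
\end{proof}

The second use of \eqref{move} produces the records. Simply handing each region copies of its neighbours' increments would leave disjoint regions correlated through the neighbours that they share. To prevent this we mask the increments, applying recursively a device of \citet{Kilian}.

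\begin{lemma}\label{exact}
Assign to each region $v$ of a layout a unitary $\gamma_v$ on a finite-dimensional space $\mathcal K$, with $\gamma_v^q=1$. Suppose that these unitaries generate a finite group $\Gamma$, and that those assigned to disjoint regions commute. Then there are an isometry $W$ from $\mathcal K$ into a tensor product of finite-dimensional site spaces, and unitaries $U_v$ acting on the regions $v$, such that $U_v^q=1$ and $U_vW=W\gamma_v$.

If the layout is in general position, one can also arrange the following. For any family $C$ of pairwise disjoint regions and any operators $X_v$ on them,
\begin{equation}\label{factor}
W^\dagger\Big(\prod_{v\in C}X_v\Big)W=\prod_{v\in C}W^\dagger X_vW ,
\end{equation}
and each $W^\dagger X_vW$ is a polynomial in $\gamma_v$.
\end{lemma}

\begin{proof}
Let $I$ be the set of regions, two distinct regions being adjacent when they meet. The group $\mathcal G$ is now finite. Choose a \emph{home} site in each region, a \emph{shared} site in each intersection of two adjacent regions, and one \emph{spare} site. In general position, choose them as in the definition of that notion.

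Build a forest whose nodes carry types $(T,v)$, with $v\notin T$. We call $v$ the owner of the node. There is one root of each type. Every node $n$ of type $(T,v)$ has its own children $n_1,\dots,n_k$, whose types $(T_0,z_1),\dots,(T_{k-1},z_k)$ are those appearing in \eqref{chain}. The forest is finite because $|T|$ decreases along it, and the owners of a parent and a child are always adjacent.

A \emph{mask} $\mu$ assigns two elements $\alpha_n,\beta_n\in\Gamma$ to every node. For a node $n$ of type $(T,v)$, write $n_{k+1}=n$ and define
\[
x_n=\alpha_n^{-1}\,r_{T,v}(w)\,\beta_n,\qquad
c_{n,0}=\alpha_{n_1}^{-1}\gamma_v\,\alpha_{n_1},\qquad
c_{n,j}=\beta_{n_j}^{-1}\alpha_{n_{j+1}}\quad(1\leq j\leq k).
\]
Store these data as basis states of separate registers. The home site of $v$ holds $x_n$ and all the $c_{n,j}$. If $n$ has a parent, a second copy of $x_n$ is held at the site that $v$ shares with the parent's owner. The register for $c_{n,0}$ ranges over the conjugacy class of $\gamma_v$, and the others range over $\Gamma$. Write $|w,\mu\rangle$ for the resulting basis state of all these registers. The spare site holds, in addition, a register for $\mu$ and a copy of $\mathcal K$. Define
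\[
W\psi=\frac1{\sqrt{Z}}\sum_{\mu}\sum_{w\in\mathcal G}|w,\mu\rangle\otimes|\mu\rangle\otimes w_I^{-1}\psi ,
\]
where $Z$ is the number of pairs $(w,\mu)$. For fixed $\mu$ the roots determine every increment, and hence $w$. So $W$ is an isometry.

For each node $n$ that it owns, the region $v$ contains the registers needed to compute
\[
L_n=x_{n_1}c_{n,1}\cdots x_{n_k}c_{n,k},
\]
using the shared copies of the $x_{n_j}$. Let $U_v$ multiply every copy of each such $x_n$ on the left by $L_n^{-1}c_{n,0}L_n$. It does not alter the registers that it reads, so it is a permutation of the basis of the region $v$. Since $c_{n,0}^q=1$, we have $U_v^q=1$. On the state $|w,\mu\rangle$ the masks cancel to give $L_n=\alpha_{n_1}^{-1}M_{T,v}\alpha_n$, whence
\[
L_n^{-1}c_{n,0}L_n=\alpha_n^{-1}M_{T,v}^{-1}\gamma_vM_{T,v}\,\alpha_n .
\]
By \eqref{move}, $U_v|w,\mu\rangle=|\hat\gamma_vw,\mu\rangle$. Changing the summation variable from $w$ to $\hat\gamma_vw$ yields $U_vW=W\gamma_v$.

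Assume now general position. Let $\sigma_v(w,\mu)$ denote the contents of all the registers in the region $v$. We first show that, for fixed $w$ and uniformly random $\mu$, the variables $\sigma_v$ with $v\in C$ are independent, with laws that do not depend on $w$. For a node $n$ of type $(T,v)$, put $\bar\alpha_n=w_T\alpha_n$ and $\bar\beta_n=w_{T\cup\{v\}}\beta_n$. These variables are again independent and uniform on $\Gamma$. Moreover,
\[
x_n=\bar\alpha_n^{-1}\bar\beta_n,\qquad
c_{n,0}=\bar\alpha_{n_1}^{-1}\gamma_v\,\bar\alpha_{n_1},\qquad
c_{n,j}=\bar\beta_{n_j}^{-1}\bar\alpha_{n_{j+1}} .
\]
The second equation holds because $w_{T_0}$ commutes with $\gamma_v$. The third holds because the type of $n_{j+1}$ has first component $T_j$. Thus $\sigma_v$ is a fixed function of the barred variables at the nodes owned by $v$ and at their children. For two disjoint regions these sets of nodes are disjoint, since a node has at most one parent, and parent and child have adjacent owners. This proves the independence.

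Put $X=\prod_{v\in C}X_v$. The spare site lies outside every region, so
\[
W^\dagger XW=\frac1Z\sum_\mu\sum_{w,y\in\mathcal G}\langle yw,\mu|X|w,\mu\rangle\;y_I .
\]
The home site of a region $z\notin C$ lies outside all the regions of $C$. A term therefore vanishes unless $r_{T,z}(yw)=r_{T,z}(w)$ for all $z\notin C$ and all $T\not\ni z$, that is, unless $y_{T\cup\{z\}}=y_T$ for all such pairs. In that case $y_S=y_{S\cap C}$ for every $S$.

Write such a $y$ as a word in the $\hat\gamma_v$, and delete the letters with $v\notin C$. The shortened word has entry $y_{S\cap C}$ at $S$, so it still equals $y$. Its letters commute, and so $y=\prod_{v\in C}\hat\gamma_v^{\,k_v}$. Each $k_v$ is unique modulo the order $o_v$ of $\gamma_v$, as the entry at $\{v\}$ shows. For this $y$ we have $y_I=\prod_{v\in C}\gamma_v^{k_v}$ and
\[
\langle yw,\mu|X|w,\mu\rangle=\prod_{v\in C}\langle\sigma_v|U_v^{-k_v}X_v|\sigma_v\rangle .
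\]
Averaging over $\mu$ and using independence, we find
\[
W^\dagger XW=\prod_{v\in C}\Big(\sum_{k=0}^{o_v-1}\mathbb E\big[\langle\sigma_v|U_v^{-k}X_v|\sigma_v\rangle\big]\,\gamma_v^k\Big).
\]
The case $C=\{v\}$ identifies each factor as $W^\dagger X_vW$, which proves both remaining assertions.
\end{proof}

\begin{proof}[Proof that 1 implies 3 in Theorem \ref{main}]
Call two distinct labels adjacent if every region bearing the first meets every region bearing the second. By 1, the $g_i$ with non-adjacent labels commute. Apply Lemma \ref{finite} with $\theta=\varepsilon/q$. If the $g_i$ already generate a finite group, take instead $J=1$ and $h_i=g_i$. The spectral projections $\widetilde P^i_a=q^{-1}\sum_{n=0}^{q-1}\omega^{-an}h_i^n$ satisfy $\|\widetilde P^i_aJ-JP^i_a\|\leq\varepsilon$, with zero error in the finite case.

The unitaries $\gamma_v=h_{i(v)}$ generate a finite group, and they commute for disjoint regions. Apply Lemma \ref{exact} to them, and put
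\[
V=WJ,\qquad Q^v_a=q^{-1}\sum_{n=0}^{q-1}\omega^{-an}U_v^n .
\]
Then $Q^v_aV=W\widetilde P^{i(v)}_aJ$, which gives (R1) and (R2).

In general position, the map $X_v\mapsto W^\dagger X_vW$ is positive and unital, and its values are combinations of the $\widetilde P^{i(v)}_a$. Hence
\[
W^\dagger X_vW=\sum_a\tr(\tau^v_aX_v)\,\widetilde P^{i(v)}_a
\]
for certain states $\tau^v_a$, the sum running over the non-zero projections. Taking $X_v=Q^v_a$ shows that $\tau^v_a$ is supported in the range of $Q^v_a$. Substitute this expression into \eqref{factor} and take the expectation in the state $J\rho J^\dagger$. Since product operators span all operators on the union of the regions, we obtain (R3).
\end{proof}

The allowance for a small inaccuracy cannot be removed in general. The following is a counterpart, for records, of the algebraic obstruction to exact non-local computation found by \citet{FGMS}.

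\begin{proposition}
Suppose that \textup{(R1)} holds with $\varepsilon=0$, and that each of $A_i$ and $A_j$ labels two disjoint regions. Then every $\tr(P^i_aP^j_b)$ is an algebraic number.
\end{proposition}

\begin{proof}
Let $D$ be a derivation of the field $\mathbb C$, applied entrywise to matrices, with a product basis chosen for the sites. Put $B=V^\dagger DV$. Suppose that $QV=VP=Q'V$ for projections $Q,Q'$ on disjoint regions, and put $K=V^\dagger(DQ)V$. The operator $DQ$ acts on the same region as $Q$, so it commutes with $Q'$. Hence $K$ commutes with $P$.

Differentiating $Q^2=Q$ gives $K=PK+KP=2PK$. Multiplying by $P$ gives $PK=0$, and so $K=0$. Differentiating $QV=VP$ and multiplying by $V^\dagger$ now gives $DP=[P,B]$. The same $B$ serves for both observables, so $D\tr(P^i_aP^j_b)=\tr[P^i_aP^j_b,B]=0$. Every transcendental number is sent to $1$ by some derivation of $\mathbb C$, so this trace is algebraic.
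\end{proof}

We can now return to the cat. Let $A_1$ distinguish life from death, let $A_2$ be the interference observable with eigenvectors $|\text{alive}\rangle\pm|\text{dead}\rangle$, and let $A_3,\dots,A_m$ be any others. For each observable draw $N$ thin parallel strips in the plane. Use a different direction for each observable, and let strips of different directions always cross, never three at one place. Put a site at each crossing, one more on each strip, and one away from all the strips. This layout is in general position, and disjoint regions always bear the same label. Condition 1 therefore holds automatically.

\begin{corollary}\label{all}
For any finite list of observables, any $N$ and any $\varepsilon>0$, there is a single encoding in which, whatever the initial state, every observable on the list has $N$ disjoint records of accuracy $\varepsilon$. These records agree exactly and form an exact spectrum broadcast structure.
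\end{corollary}

Thus the criterion cannot deliver (a), since every basis on the list passes it at once. Nor does it deliver (b) without qualification. Up to the chosen accuracy, an observer confined to the records of $A_1$ sees no interference between life and death. Yet that very interference is recorded, in the same state, as often and as objectively as the cat's survival. Which of the two is ``suppressed'' depends on which family of regions we have decided to call the fragments of the environment.

As for (c), the tempting step is to say that an objective record displays a value. The weakest useful form of this idea is the following.

\begin{itemize}
\item[(D)] Each region carrying a record that meets (R1)--(R3) displays one definite value. The values displayed by pairwise disjoint regions never form a combination of Born probability zero.
\end{itemize}

The second clause concerns only records that separate observers could read at the same time. To see what becomes of (D) in a concrete case, take the square of two-qubit observables of \citet{Peres} and \citet{Mermin}:
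\[
\begin{array}{ccc}
X\otimes1&1\otimes X&X\otimes X\\
1\otimes Z&Z\otimes1&Z\otimes Z\\
X\otimes Z&Z\otimes X&Y\otimes Y
\end{array}
\]
Entries in a common row or column commute. Each row and each of the first two columns has product $+1$, while the last column has product $-1$.

\begin{corollary}\label{ks}
For every $N$ there is an encoding with $\varepsilon=0$, in which each observable has $N$ disjoint records meeting \textup{(R1)--(R3)}, and for which \textup{(D)} fails in every initial state.
\end{corollary}

\begin{proof}
Give each of the nine observables $N$ regions, two regions meeting just when their observables anticommute. Such a layout exists in general position: take one site for each region, one for each pair that is to meet, and one spare site. The Pauli operators generate a finite group, so Theorem \ref{main} applies with $\varepsilon=0$.

Assume (D). The $N$ regions of each observable are disjoint, so by (R2) they display a common value $\pm1$. The regions belonging to a row or a column are pairwise disjoint too, so by (R1) the three values have the prescribed product. The product of all nine values is then $+1$ when computed by rows and $-1$ when computed by columns.
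\end{proof}

Vassallo and Esfeld held that decoherence does not imply definite outcomes. Corollary \ref{ks} adds that the natural principle for bridging the gap cannot consistently be adopted.\footnote{Contradictions of this family have been used against observer-independent facts in Wigner's friend scenarios, for instance by \citet{Brukner}. Here all the records are present at one time, and each is as redundant as we like. This corollary needs only Pauli observables, whereas Corollary \ref{all} uses the full strength of Theorem \ref{main}.} Each of the familiar interpretations has a response. A Bohmian grants values to what is written in the configuration of the particles, and withholds them from other records. An Everettian makes values relative to branches, and must then say which records define the branches. A collapse theorist changes the dynamics. Each response adds something to the mere existence of the records.

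It will be objected that our regions overlap in a contrived way, and that one need only forbid such overlaps. Let us see exactly what must be forbidden. Following \citet{Riedel}, consider families $\mathcal F_1,\dots,\mathcal F_m$, each consisting of at least two pairwise disjoint regions, with a projective measurement $\{Q^v_a\}_a$ on each region. Call a vector $\Psi$ \emph{redundant} if $Q^v_a\Psi$ is the same for all $v$ in a given family. Say that it \emph{branches} if it is a sum of joint eigenvectors of all the measurements, each having a common value throughout each family. For $i\neq j$, let $G_{ij}$ be the bipartite graph that joins $v\in\mathcal F_i$ to $u\in\mathcal F_j$ when the two regions are disjoint. Riedel's main theorem says that redundant vectors branch if, in every $G_{ij}$, any two vertices on the same side have a common neighbour. That condition can be weakened to one that is also necessary.

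\begin{theorem}\label{sharp}
Every redundant vector branches, for all choices of finite-dimensional site spaces and of measurements, if and only if every graph $G_{ij}$ is connected.
\end{theorem}

\begin{proof}
Suppose that the graphs are connected, and let $\mathcal L$ be the subspace of redundant vectors. Fix $\phi\in\mathcal L$, labels $i\neq j$ and values $a,b$. For $v\in\mathcal F_i$ and $u\in\mathcal F_j$, the vector $s_v=Q^v_aQ^u_b\phi$ does not depend on $u$, and the vector $t_u=Q^u_bQ^v_a\phi$ does not depend on $v$. Along every edge of $G_{ij}$ we have $s_v=t_u$, so all these vectors coincide. In particular, the records of $\mathcal F_i$ agree on $Q^u_b\phi$.

The records of $\mathcal F_j$ agree on it as well, because $Q^{u'}_{b'}Q^u_b\phi=Q^{u'}_{b'}Q^{u'}_b\phi=\delta_{bb'}Q^u_b\phi$ for every $u'\in\mathcal F_j$. Hence all the projections preserve $\mathcal L$. Their restrictions to $\mathcal L$ coincide within a family, and commute between families since $s_v=t_u$. Diagonalizing them simultaneously gives the branches.

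Conversely, suppose that some $G_{ij}$ is disconnected. Choose a non-constant function $\chi$ from its vertices to $\{0,1\}$ that is constant on components. Regions $v\in\mathcal F_i$ and $u\in\mathcal F_j$ with $\chi(v)\neq\chi(u)$ must meet, and there is at least one such pair. For each such pair, place a qubit at a common site. Also place a further qubit in each region of the two families, for the use of that region alone.

Let $B_v$ be the product of $Z$ on the further qubit of $v$ with an operator on each of its pair qubits, namely $Z$ if $v\in\mathcal F_i$ and $X$ if $v\in\mathcal F_j$. These operators commute within each family, while between the families
\[
B_vB_u=(-1)^{\chi(v)+\chi(u)}B_uB_v .
\]
Fix $v_0\in\mathcal F_i$ and $u_0\in\mathcal F_j$. The Pauli operators $B_{v_0}B_v$ and $B_{u_0}B_u$, for $v\neq v_0$ and $u\neq u_0$, all commute with one another. They are independent, because each acts on a qubit that none of the others touches. So they have a common eigenvector $\Psi\neq0$ with eigenvalue $+1$.

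Measure $B_v$ on each region of the two families, and use trivial measurements for the remaining families. Then $\Psi$ is redundant. But some $B_v$ and $B_u$ anticommute, so there is no joint eigenvector, and $\Psi$ does not branch.
\end{proof}

The improvement is strict: a path on six vertices is connected but fails Riedel's condition. More important for us, connectedness is a relation between families of regions, and when it fails it does not tell us which family to discard. Riedel secures compatibility by admitting only records of a stipulated maximal size and minimal separation, and he acknowledges that this length is unexplained. Such a rule may well be the right one. But it is a rule about which parts of the quantum state represent facts, and so it is an interpretation in the sense of Vassallo and Esfeld.

To sum up, the existence of ideal records on a given layout requires of the recorded observables only that those on disjoint regions commute (Theorem \ref{main}). The existence of a common branching is guaranteed by a further geometrical condition, and by nothing weaker (Theorem \ref{sharp}). Our encodings are large, and we have not shown that natural interactions produce them. Nor do we doubt the calculations showing that particular interactions suppress interference in particular fragments. The results concern what can be inferred from the success of such a calculation.

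In conclusion, finding that an observable has decohered and has been broadcast does not by itself establish that it is preferred, or that it has a value. For that one needs a further premise, which either excludes competing records or says which records matter. The premise may come from a hypothesis about the actual state and dynamics, joined to a rule for reading them, or from an ontology. It cannot come from the quality of the records, since the competing ones can be just as good.

\end{document}
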